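\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bx}{{\mathbf x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Zariski equisingularity and inner bi-Lipschitz type]
{Transversal Zariski equisingularity does not imply\\ constant inner bi-Lipschitz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge2$ we give a family of isolated hypersurface singularities which is Zariski equisingular for transversal projections and whose inner bi-Lipschitz type jumps. The surface example, $x^4+y^3z+xyz^7+ty^2z^6+z^{17}=0$, is equisingular for every transversal direction in a plane. This is optimal: three linearly independent such directions force inner bi-Lipschitz triviality. More generally, a Whitney equisingular family of isolated surface singularities in $\C^3$ is inner bi-Lipschitz trivial if and only if its members have the same inner type, and this happens if and only if one rational number is constant.
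\end{abstract}

\maketitle

\section{Introduction}

A complex analytic germ $(X,0)\subset(\C^N,0)$ has an outer metric, given by Euclidean distance, and an inner metric, given by lengths of paths in $X$. We compare the inner metrics of the members of a \emph{family}. By this we mean a germ $\cX\subset\C^N\times D$, flat over a disk $D$ and containing the axis $\{0\}\times D$, whose fibers $X_t$ are normal and smooth off the origin. The family has \emph{constant inner type} if $(X_t,0)$ and $(X_0,0)$ are inner bi-Lipschitz homeomorphic for all small $t$. It is \emph{inner bi-Lipschitz trivial} if there is an inner bi-Lipschitz homeomorphism of germs $X_0\times D\to\cX$ which preserves $t$ and the axis.

Birbrair, Fernandes and Neumann \cite{BFN} proved that a family of surfaces in $\C^3$ with constant Milnor number need not have constant inner type. They used the Brian\c con--Speder family \cite{BS}, which is not Whitney equisingular. Normal surface germs were later classified, for the inner metric, by Birbrair, Neumann and Pichon \cite{BNP}. The ``inner rates'' in that classification were studied by Belotto da Silva, Fantini and Pichon \cite{BFP}. Nagy and N\'emethi \cite{NN} recently found further families along which an inner rate jumps: another hypersurface family which is not Whitney equisingular, and a family of rational singularities which are not hypersurfaces.

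The classical condition beyond Whitney's is Zariski's. For a family of surfaces in $\C^3$, call $e\in\mathbb P^2$ an \emph{equisingular direction} if it is transversal, i.e., not in the tangent cone of $X_0$, and the reduced discriminants of the projections $X_t\to\C^3/e$ form an equisingular family of plane curves. A family with such a direction is \emph{transversally Zariski equisingular}. In higher dimensions one requires, inductively, that the reduced discriminant of a transversal projection be transversally Zariski equisingular. Such families are Whitney equisingular \cite{PP1}, so the whole sequence $\mu^*$ is constant. For surfaces, equisingularity of a \emph{generic} projection is equivalent to outer bi-Lipschitz triviality (Neumann--Pichon \cite{NP}, see also Parusi\'nski--P\u aunescu \cite{PP2}). Luengo \cite{Lu} showed that a transversal projection can be equisingular when the generic one is not. This bears on the outer metric, but does not decide what happens to the inner one.

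Our main result (Theorem \ref{th:example}) is that for the family
$$X_t=\{x^4+y^3z+xyz^7+ty^2z^6+z^{17}=0\}$$
every direction $(1:0:\alpha)$, $\alpha\in\C$, is equisingular, and yet the inner type is not constant. Adding squares of new variables gives a transversally Zariski equisingular family with non-constant inner type in every dimension (Theorem \ref{th:higher}). For surfaces one cannot go further: if the equisingular directions of a family do not all lie in a plane of $\C^3$, the family is inner bi-Lipschitz trivial (Theorem \ref{th:three}).

Both surface results come from an exact criterion. We attach to a normal surface germ a rational number, its \emph{total rate}, which is upper semicontinuous in Whitney equisingular families in $\C^3$. In such a family, constancy of the total rate, constancy of the inner type and inner bi-Lipschitz triviality are equivalent (Theorem \ref{th:crit}). The main difficulty is that the polar curves may degenerate while the total rate stays constant, so the trivialization must be built without following them. We do not treat this criterion without the Whitney hypothesis, or in higher dimensions.

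\section{The total rate}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Representatives of germs are shrunk as needed, and $\bx$ denotes the coordinate vector of $\C^N$.

Let $(X,0)$ be a normal surface germ. Take the minimal good resolution on which the maximal ideal becomes locally principal. An exceptional curve is an \emph{$\cL$-curve} if it meets the strict transform of a generic hyperplane section. A vertex of the dual graph is a \emph{node} if it represents an $\cL$-curve, has positive genus, or has valency at least $3$. A \emph{string} is a path from a node to a node (possibly the same one) with no node in its interior. The \emph{skeleton} $\Sigma$ is the union of the nodes and strings. Its rational points $v$ correspond to its own curves and those obtained from them by repeatedly blowing up double points. We denote these curves by $E_v$.

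Near a general point of $E_v$ there are coordinates $(\zeta,\xi)$ in which a generic linear form is $\ell=\zeta^{m_v}$. The \emph{inner rate} $q(v)$ is the rational number for which
$$|\partial\bx/\partial\xi|\asymp|\ell|^{q(v)}.$$
It is at least $1$, equals $1$ on $\cL$-curves, and extends to a continuous piecewise linear function on $\Sigma$ \cite{BFP}.

\begin{definition}
The \emph{total rate} of $(X,0)$ is
$$Q(X)=\sum_{\text{nodes }v}q(v)+\sum_{\text{strings }\sigma}\max_\sigma q .$$
\end{definition}

\begin{proposition}\label{pr:inv}
The total rate is an inner bi-Lipschitz invariant.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.9]{BNP}, the inner geometry determines a decomposition of the link into Seifert pieces, with a rate for each piece. The thick zones, and the JSJ pieces of the thin zones other than thickened tori, correspond to the nodes $v$ and have rates $q(v)$. The tori between them correspond to the strings. Such a torus is thickened to an extra piece exactly when $q$ has its maximum in the interior of the string, and that maximum is the rate of the piece. Otherwise the maximum is the larger of the two adjacent rates. Thus every term of $Q(X)$ can be read from these data.
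\end{proof}

We now turn to families of surfaces. A \emph{strong simultaneous resolution} of $\cX$ is a proper map $\widetilde\cX\to\cX$, an isomorphism off the axis, such that
\begin{itemize}
\item $\widetilde\cX$ is smooth and $t$ is a submersion on it;
\item the preimage $\cE$ of the axis has simple normal crossings relative to $D$;
\item the ideal $(\bx)$ is locally principal on $\widetilde\cX$.
\end{itemize}
A family in $\C^3$ has one if and only if it is Whitney equisingular, i.e., $\mu^*$-constant (Teissier \cite{T}, Laufer \cite{La}). In those papers the scheme-theoretic preimage of the axis is only required to be locally a product; blowing up sections then gives our conditions.

Assume that $\cX$ has such a resolution. After contracting superfluous $(-1)$-curves over $D$, it is fiberwise minimal. It identifies the skeletons of all the $X_t$ with one graph $\Sigma$, which carries rate functions $q_t$.

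\begin{lemma}\label{le:charts}
Let $S$ be a finite set of rational points of $\Sigma$ containing the nodes. There is a modification $\cY$ of $\cX$, an isomorphism off the axis, whose exceptional curves over each $t$ are the $E_v$ with $v\in S$. Near each exceptional point over $t=0$ it is the quotient of one of the following charts by a finite diagonal group, which fixes $t$ and acts freely off the exceptional divisor:
\begin{itemize}
\item[(I)] coordinates $(\zeta,\xi,t)$, with $\ell=\zeta^k$;
\item[(II)] coordinates $(\xi,\eta,t)$, with $\ell=\zeta^k$ and $\zeta=\xi\eta$.
\end{itemize}
Here $\ell$ is a linear form and $\bx/\ell$ is holomorphic in the chart. One form $\ell$ serves everywhere, except near finitely many points, each lying on an $\cL$-curve and on no other exceptional curve.
\end{lemma}

\begin{proof}
Blow up double curves of $\cE$ until each point of $S$ is a vertex. The remaining exceptional curves of $\widetilde X_0$ form chains of rational curves. A small strictly pseudoconvex neighborhood $U$ of such a chain is an open subset of a toric surface, with $\cE\cap U$ in the toric boundary. The logarithmic tangent sheaf of the full boundary is free. Its cokernel in $T_U(-\log\cE)$ is zero or supported on a disk. Since $H^1(U,\mathcal O)=0$, we get $H^1(U,T_U(-\log\cE))=0$.

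Near the chain, $t$ is a $1$-convex map, so its higher direct images are coherent (see \cite{R}). By Nakayama's lemma the first direct image of $T_{\widetilde\cX/D}(-\log\cE)$ vanishes. Hence $\partial/\partial t$ lifts to a holomorphic vector field tangent to $\cE$, and $(\widetilde\cX,\cE)$ is a product near the chain. Contracting the chains gives $\cY$, which is locally the product of $D$ with a cyclic quotient singularity.

A generic linear form $\ell$ generates $(\bx)$ except along its strict transform, where we use another form. In linearizing coordinates, $\ell$ is an invariant unit times $u_1^a$ or $u_1^au_2^b$. Absorb the unit into $u_1$, and in the second case put $u_1=\xi^b$, $u_2=\eta^a$.
\end{proof}

\begin{proposition}\label{pr:semi}
The function $q_t$ is the same for all small $t\ne0$, and $q_0\ge q_t$. Hence each term of $Q(X_0)$ is at least the corresponding term of $Q(X_t)$. On each string, every $q_t$ has a unique maximum point and is strictly monotone on either side of it.
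\end{proposition}

\begin{proof}
At a node the first assertion is the semicontinuity of the order of $\partial\bx/\partial\xi$ in $\zeta$. Take for $S$ the set of nodes. A string then corresponds to a chart of type II, in which we write $\bx=\sum c_{ij}(t)\xi^i\eta^j$. Differentiating with $\zeta$ and $t$ fixed gives
\begin{equation}\label{eq:series}
\xi\,\partial\bx/\partial\xi=\sum(i-j)\,c_{ij}(t)\,\xi^i\eta^j .
\end{equation}
Parametrize the string by $s\in[0,1]$, where $|\xi|\asymp|\zeta|^s$. Then
\begin{equation}\label{eq:rate}
q_t(s)=\tfrac1k\min\{si+(1-s)j \mid i\ne j,\ c_{ij}(t)\ne0\}.
\end{equation}
Only finitely many pairs $(i,j)$ matter, and the first assertion follows. The function \eqref{eq:rate} is concave and its slopes $(i-j)/k$ are nonzero, which gives the last one.
\end{proof}

\section{Inner bi-Lipschitz triviality of families of surfaces}

\begin{theorem}\label{th:crit}
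Let $\cX$ be a family of surfaces with a strong simultaneous resolution, for instance a Whitney equisingular family in $\C^3$. The following are equivalent:
\begin{enumerate}
\item $\cX$ is inner bi-Lipschitz trivial;
\item $\cX$ has constant inner type;
\item $Q(X_t)=Q(X_0)$ for small $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{pr:inv}. Assume (3). By Proposition \ref{pr:semi}, the rates of the nodes and the maxima on the strings are independent of $t$. As $q_0\ge q_t$, the maximum point of $q_t$ on a string is also that of $q_0$. Let $S$ consist of the nodes and these maximum points, and take $\cY$ as in Lemma \ref{le:charts}.

Every exceptional curve of $\cY$ now has constant rate. In a chart of type I call this rate $q$. In a chart of type II, label the coordinates so that $\{\eta=0\}$ and $\{\xi=0\}$ have rates $q<q'$. All the functions \eqref{eq:rate} are then strictly increasing.

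In either chart put $r=|\ell|$ and $\psi=\partial\bx/\partial\xi$, the derivative being taken with $\zeta$ and $t$ fixed. With $\xi$ fixed, $k\ell\,\partial/\partial\ell$ is $\zeta\,\partial/\partial\zeta$ in type I and $\eta\,\partial/\partial\eta$ in type II. So any holomorphic multiple of $\ell$ has bounded derivatives in $\ell$ and $t$. Applied to $\bx$, this shows that the Riemannian metric $g=|dt|^2+|d\bx|^2$ of $\cX$ satisfies
\begin{equation}\label{eq:g}
g\asymp|dt|^2+|d\ell|^2+|\psi|^2|d\xi|^2 .
\end{equation}
We compare it with the model metric
$$\hat g=|dt|^2+|d\ell|^2+|\hat\psi|^2|d\xi|^2,\qquad
\hat\psi=\begin{cases}\zeta^{kq}&\text{in type I,}\\ \zeta^{kq}\xi^{k(q'-q)-1}&\text{in type II.}\end{cases}$$
Note that $kq$ and $kq'$ are integers. We have $r^q|d\zeta/\zeta|\lesssim|d\ell|$, and the form $\ell$ is changed only where $q=1$. Hence the local models agree up to bounded factors on overlaps.

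We first show that the model is trivial. Lift $\partial/\partial\operatorname{Re}t$ to a vector field $V$ on $\cY$ by gluing the coordinate fields of the charts with a partition of unity. Near the center of a chart of type II use that chart alone, so that $V$ preserves $\hat g$ there. In a chart of type I the functions $V\xi$ and $(V\ell)/\ell$ are smooth, and $V\ell=0$ if $q>1$. Therefore $V$, $d(V\ell)$ and $r^q\,d(V\xi)$ have bounded $\hat g$-norm, and so has the Lie derivative of $\hat g$ along $V$. The same applies to $\partial/\partial\operatorname{Im}t$. Composing the two flows gives a trivialization off the axis which distorts $\hat g$ and $|\bx|$ by bounded factors.

It remains to find a homeomorphism over $D$ which carries $g$ to $\hat g$ up to a bounded factor. In type I, constancy of the rate means that $\psi/\zeta^{kq}$ is holomorphic and does not vanish identically on $\{\zeta=t=0\}$. So $g\asymp\hat g$ outside finitely many small disjoint charts, namely those of type II and those of type I centered at zeros of this function. Fix one of them. For given $(\zeta,t)$ with $\zeta\neq0$, let
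$$A=\{\xi\in\C\mid\delta\le|\xi|\le1\},$$
where $\delta=0$ in type I and $\delta=|\zeta|$ in type II. The next lemma flattens $A$.

\begin{lemma}\label{le:flat}
After shrinking the chart and rescaling its coordinates and $\ell$, the following holds for each sufficiently small constant $\kappa>0$. For small $(\zeta,t)$ there are $C^1$ diffeomorphisms $\Phi=\Phi_{\zeta,t}$ of $A$ onto a disk or round annulus in $\C$ such that, with constants independent of $(\zeta,t)$,
\begin{itemize}
\item[(a)] $|d\Phi|\asymp|\psi|\,|d\xi|$ on $A$;
\item[(b)] $\Phi_{\zeta,t}(\xi)$ is locally Lipschitz in $(\ell,t)$, with a uniform constant;
\item[(c)] $\Phi=r^q\xi$ near $|\xi|=1$, and, in type II, $\Phi=\kappa^2r^{q'}\xi/\delta$ near $|\xi|=\delta$.
\end{itemize}
They commute with the group of the chart. The same holds with $\hat\psi$ in place of $\psi$.
\end{lemma}

The proof obtains $\Phi$ from a measure on the set of lines, as in Kovalev's embedding of Busemann's projective metrics \cite{K}. What we need is a choice of measure that depends in a Lipschitz way on $\psi$.

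\begin{proof}
We begin with three properties of $\psi$. Each is evident for $\hat\psi$, and nothing else about $\psi$ will be used.

First, $\psi/\ell$ is holomorphic, so $\psi$ has bounded derivatives in $\ell$ and $t$. In type II this holds because the nonzero terms of \eqref{eq:series} have $i\ge kq'\ge k+1$ and $j\ge k$.

Second, we describe $\psi$ near $\partial A$. As $(\zeta,t)\to0$ with $\xi$ fixed, $\psi/\zeta^{kq}$ tends to a nonzero meromorphic function of $\xi$. In type II, with $\eta$ fixed, $\xi\psi/\zeta^{kq'}$ tends to a meromorphic function of $\eta$. The latter has a pole at $0$, because $q_0(s)$ is increasing near $s=1$. Choose generic linear coordinates on $\C^N$, so that these statements hold for every component $\psi_l$. Rescale so that the limits have no zeros or poles in the closed punctured unit disks. For small $(\zeta,t)$ we then have
\begin{equation}\label{eq:ends}
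|\psi_l|\asymp r^q\ \text{ for }\tfrac14\le|\xi|\le1,\qquad
|\psi_l|\asymp r^{q'}/\delta\ \text{ for }\delta\le|\xi|\le12\delta .
\end{equation}
Moreover $\psi_l$ has constant winding numbers on the boundary circles, and the one on $|\xi|=\delta$ is nonnegative. Here and below, statements about the inner end are omitted in type I.

Third, there is a polynomial $P_l$ of bounded degree with $|\psi_l|\asymp|P_l|$ on $A$. Indeed, give $P_l$ the zeros of $\psi_l$ in $A$, and in type II also a zero at $0$ whose order is the inner winding number. Then $\log|\psi_l/P_l|$ is harmonic. By \eqref{eq:ends} it has bounded oscillation on each boundary circle. Its means on the two circles agree, since $\psi_l/P_l$ has winding number zero. So it has bounded oscillation on $A$, and it suffices to multiply $P_l$ by a scalar.

A real line through $\xi$ which makes an angle at least $\beta$ with the line from $\xi$ to a root $a$ stays at distance at least $|\xi-a|\sin\beta$ from $a$. Apply this, with $\beta$ small, to the roots of $P_l$, where $\psi_l$ is the largest component at $\xi$. We obtain $c>0$ such that, for each $\xi\in A$,
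\begin{equation}\label{eq:lines}
\min_{\Lambda\cap A}|\psi|\ge c\,|\psi(\xi)|\quad\text{for at least $5/6$ of the lines $\Lambda$ through $\xi$.}
\end{equation}

We now construct $\Phi$. In type I let $\omega=|\psi|$. In type II let $\omega=\chi_0(|\xi|/\delta)\,|\psi|$, where $\chi_0$ is a smooth function with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Thus $\omega$ is defined on the closed unit disk and is uniformly Lipschitz in $(\ell,t)$. Put $e_\phi=(\cos\phi,\sin\phi)$ and
$$\nu(\phi,\tau)=\min\{\omega(\xi)\mid |\xi|\le1,\ \langle\xi,e_\phi\rangle=\tau\}.$$
Let $\Theta$ be the function
$$\xi\longmapsto\frac12\int_0^{2\pi}\!\!\int_{-1}^1|\langle\xi,e_\phi\rangle-\tau|\;\nu(\phi,\tau)\,d\tau\,d\phi$$
minus its first-order Taylor polynomial at $0$. It is $C^2$, with Hessian
$$D^2\Theta(\xi)=\int_0^{2\pi}\nu(\phi,\langle\xi,e_\phi\rangle)\;e_\phi\otimes e_\phi\,d\phi .$$
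Hence $0\le D^2\Theta\lesssim\omega I$. Also $D^2\Theta\lesssim r^qI$, since every chord meets the unit circle. In type II, $\Theta=0$ for $|\xi|\le2\delta$.

If $|\xi|\ge6\delta$, at most $1/3$ of the lines through $\xi$ meet the disk of radius $3\delta$. By \eqref{eq:lines}, $\nu\ge c|\psi(\xi)|$ on at least half of them. So
$$D^2\Theta\asymp|\psi|\,I\qquad\text{for }6\delta\le|\xi|\le1 .$$
A minimum of uniformly Lipschitz functions is Lipschitz. Thus $\nu$, $\Theta$ and $\nabla\Theta$ are uniformly Lipschitz in $(\ell,t)$.

Finally we adjust $\Theta$ near $\partial A$, using fixed smooth radial functions as follows:
\begin{itemize}
\item $\Theta_0$ vanishes for $|\xi|\le\frac12$, has positive definite Hessian for $|\xi|>\frac12$, and has gradient $\xi$ near $|\xi|=1$;
\item $\chi$ equals $1$ for $|\xi|\le\frac35$ and $0$ for $|\xi|\ge\frac45$;
\item $\Theta_1$ equals $|\xi|^2/2$ for $|\xi|\le6$ and $0$ for $|\xi|\ge12$.
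\end{itemize}
Set
$$\Psi=r^q\Theta_0+\kappa\chi\Theta+\kappa^2r^{q'}\delta\,\Theta_1(\xi/\delta),\qquad \Phi=\nabla\Psi,$$
omitting the last term in type I. For small $\kappa$, the Hessian of the first term dominates the error caused by $\chi$. By \eqref{eq:ends}, that of the second dominates that of the third on $6\delta\le|\xi|\le12\delta$. On $|\xi|\le6\delta$ the third has Hessian $\kappa^2r^{q'}\delta^{-1}I$. So $\Psi$ is strictly convex on the disk and $D^2\Psi\asymp|\psi|I$ on $A$. Therefore $\Phi$ is injective and satisfies (a). Properties (b) and (c) follow from the formula, and (c) determines the image. The group of the chart rotates $\xi$ and preserves $|\psi|$, so it commutes with the construction.
\end{proof}

We finish the proof of Theorem \ref{th:crit}. Let $\Phi$ and $\hat\Phi$ be given by the lemma for $\psi$ and $\hat\psi$, with the same $\kappa$. By (a), (b) and \eqref{eq:g}, the map $(\ell,t,\Phi)$ is locally bi-Lipschitz from $g$ to the Euclidean metric, with a uniform constant. The same holds for $(\ell,t,\hat\Phi)$ and $\hat g$. So
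$$(\zeta,\xi,t)\longmapsto\bigl(\zeta,\ \hat\Phi_{\zeta,t}^{-1}\Phi_{\zeta,t}(\xi),\ t\bigr)$$
carries $g$ to $\hat g$ up to a bounded factor. It descends to $\cY$, and by (c) it extends by the identity.

Do this in each of the finitely many charts and combine with the trivialization of the model. We get a trivialization of $\cX$ off the axis which distorts lengths and $|\bx|$ by bounded factors. It extends by the identity on the axis. If a path meets the axis, replacing the part between its first and last visits by a segment of the axis does not lengthen it. Hence the extension is inner bi-Lipschitz.
\end{proof}

\begin{theorem}\label{th:three}
A family of surfaces in $\C^3$ with three linearly independent equisingular directions is inner bi-Lipschitz trivial.
\end{theorem}

\begin{proof}
Let $\cX=\{f=0\}$ and let $e$ be an equisingular direction, which we take to be the $x$-axis. We recall Jung's construction (cf.\ \cite{T}). The family is equimultiple \cite{Z} and $e$ is transversal, so $|x|\lesssim|(y,z)|$ on $\cX$. Blow up the axis in $\C^2\times D$, and then further sections, until the total transform of the discriminant has relative normal crossings. The normalized pull-back of $\cX$ is locally the product of $D$ with a toric surface. Resolving it gives a strong simultaneous resolution. On this resolution the zero set of $\partial_ef$ has normal crossings relative to $D$, and this persists after blowing up double curves.

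For a rational point $v$ of the skeleton of $X_t$, let $n_v(e,t)$ be the order of $\partial_ef_t$ along $E_v$. It follows that, for every $M$, the finite sum $\sum_{m_v\le M}n_v(e,t)$ is independent of $t$. This sum is intrinsic to $X_t$ and $e$. Now identify the skeletons by one fixed strong simultaneous resolution. Each $n_v(e,t)$ is upper semicontinuous in $t$, so each is constant.

Let $\Omega$ be the relative Poincar\'e residue form. It has no zeros or poles off the axis, so its order $a_v$ along $E_v$ is independent of $t$. If $e_1,e_2,e_3$ are independent, the forms $(\partial_{e_i}f)\,\Omega$ span the restrictions to $X_t$ of the constant $2$-forms on $\C^3$. In the coordinates $(\zeta,\xi)$ which define $q_t(v)$, the least order of these restrictions is that of $d\ell\wedge d\bx$. Hence
$$m_v-1+m_v\,q_t(v)=a_v+\min_i n_v(e_i,t).$$
If all the $e_i$ are equisingular, $q_t$ is therefore independent of $t$, and Theorem \ref{th:crit} applies.
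\end{proof}

\section{The example}

From now on
$$f_t=x^4+y^3z+xyz^7+ty^2z^6+z^{17},\qquad X_t=\{f_t=0\}.$$
The tangent cone $\{x^4+y^3z=0\}$ is reduced and is singular only along the $z$-axis.

\begin{theorem}\label{th:example}
For every $\alpha\in\C$ the direction $(1:0:\alpha)$ is equisingular for the family $X_t$. For small $t\ne0$, the germs $(X_t,0)$ and $(X_0,0)$ are not inner bi-Lipschitz homeomorphic.
\end{theorem}

\begin{proof}
The direction is transversal, and the projection along it is $(y,z')$ with $z'=z-\alpha x$. As the tangent cone is a reduced quartic, the discriminant has order $12$. We find its branches by solving $f_t=\partial_xf_t+\alpha\partial_zf_t=0$.

Put $x=z^4u$ and $y=z^5v$, and divide the equations by $z^{16}$ and $z^{12}$. At $z=0$ they become
$$P:=u^4+v^3+uv+tv^2=0,\qquad 4u^3+v=0 .$$
The solutions with $u\ne0$ are given by $64u^5-16tu^2+3=0$. For small $t$ they are simple, and the five values $v=-4u^3$ are distinct and nonzero. This gives five smooth branches $y=c_i(t)z'^5+\cdots$ of the discriminant.

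Next put $x=z^{17/4}u$ and $y=z^{23/4}v$. The limit equations $u^4+uv+1=4u^3+v=0$ have four simple solutions, with $u^4=1/3$. They give a branch $y=c(t)z'^{23/4}+\cdots$ of multiplicity $4$, with $c(t)\ne0$.

If $\alpha\ne0$, the projective curves $x^4+y^3z=0$ and $4x^3+\alpha y^3=0$ meet transversally at three points other than $(0:0:1)$. At these points $z'=-3\alpha x/4$. They give three smooth branches, whose tangents differ from each other and from $y=0$. If $\alpha=0$, the discriminant is
$$256(y^3z+ty^2z^6+z^{17})^3-27y^4z^{28},$$
and the factor $z^3$ takes their place.

These branches depend holomorphically on $t$. They exhaust the discriminant, since $5+4+3=12$. Their characteristic exponents and mutual contacts are constant, so the direction is equisingular. For $\alpha\ne0$ the discriminant is reduced, which also shows that $X_t$ is smooth off the origin.

To compare the total rates, blow up the origin. The exceptional curve is the quartic, and the only singular point of the strict transform lies at $(0:0:1)$. Blow this point up with weights $(3,4,1)$ for $(x/z,y/z,z)$. The new exceptional curve $E$ meets the strict transform of the quartic transversally, at one smooth point of the surface. The rest of $E$ lies in the chart $x=z^4u$, $y=z^5v$, where $f_t=z^{16}(P+z)$. There the surface is smooth with coordinates $(u,v)$, the function $z=-P$ generates $(x,y,z)$, and $E=\{P=0\}$.

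The curve $E$ is irreducible of arithmetic genus $3$. For small $t$ its only singularity is an ordinary double point at $u=v=0$. (For $t=0$ use $P-\frac14uP_u-\frac13vP_v=\frac5{12}uv$.) Blowing up this point gives a strong simultaneous resolution. The curve $E$ has genus $2$, so it is a node, and the double point gives a string $\sigma$ from this node to itself.

Choose coordinates at the double point with $z=\xi\eta$. The two branches of $E$ are
$$v=-u^3+\cdots\qquad\text{and}\qquad u=-tv-v^2+O(v^3).$$
The function $u$ has order $1$ on the first. On the second it has order $j$, where $j=1$ if $t\ne0$ and $j=2$ if $t=0$. Since $x=z^4u$ and $y=z^5v$, formula \eqref{eq:rate} gives
$$q_t(s)=4+\min\{s,\ j(1-s)\}\qquad\text{on }\sigma .$$
The maximum is $9/2$ for $t\ne0$ and $14/3$ for $t=0$. So $Q(X_0)>Q(X_t)$ by Proposition \ref{pr:semi}, and Proposition \ref{pr:inv} completes the proof.
\end{proof}

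\begin{theorem}\label{th:higher}
For $n\ge3$ the family of isolated singularities
$$Y_t=\{w_1^2+\dots+w_{n-2}^2+f_t(x,y,z)=0\}\subset\C^{n+1}$$
is transversally Zariski equisingular. For small $t\ne0$, the germs $(Y_t,0)$ and $(Y_0,0)$ are not inner bi-Lipschitz homeomorphic.
\end{theorem}

\begin{proof}
The projection along $w_1$ is transversal, and its discriminant is obtained by deleting $w_1^2$. So the first assertion follows from Theorem \ref{th:example} by induction.

For the second, write $B(a,s)$ for inner balls of a germ $Y$. Consider the exponents $\lambda\geq1$ for which there is $C$ such that $B(a,s)$ is contractible in $B(a,Cs)$ whenever $a$ is near $0$ and $s\le|a|^\lambda$. Their infimum $\theta(Y)$ is an inner bi-Lipschitz invariant. We shall show that, for $t\neq0$,
$$\theta(Y_0)\le6<\tfrac{13}2\le\theta(Y_t)\ \text{ if }n=3,\qquad
\theta(Y_0)\le\tfrac{37}3<\tfrac{25}2\le\theta(Y_t)\ \text{ if }n\ge4 .$$
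The upper bounds use the following estimate, in which $p=(x,y,z)$.

\begin{lemma}\label{le:grad}
Near $0$, on the set $\{|f_0|\le|p|^{24}\}$, we have
$$|\nabla f_0|\gtrsim|p|^{37/3}+|p|^6|\nabla^2f_0| .$$
\end{lemma}

\begin{proof}
By curve selection it suffices to check this along a real analytic arc. If the arc is not tangent to the $z$-axis, then $|\nabla f_0|\asymp|p|^3$. Otherwise let $a,b>1$ be the orders of $x,y$ with respect to $|z|$, and let $\gamma$ be the smaller of the orders of
$$\partial_xf_0=4x^3+yz^7,\qquad\partial_yf_0=3y^2z+xz^7 .$$

Suppose that $\gamma>\min(3a,b+7)$. Then $3a=b+7$. Since $\min(6a-13,a+7)\le3a$, the terms of $\partial_yf_0$ must also cancel, so $(a,b)=(4,5)$. But then the left side of
$$f_0-\tfrac14x\,\partial_xf_0-\tfrac13y\,\partial_yf_0=\tfrac5{12}xyz^7+z^{17}$$
has order greater than $16$ and the right side has order $16$. Hence $\gamma\le\min(3a,b+7)$.

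If $\gamma>37/3$, it follows that $b>16/3$, and then $\partial_yf_0$ shows that $a>14/3$. This gives $|f_0|\asymp|z|^{17}$, which is excluded. Thus
$$\gamma\le\min(3a,\ b+7,\ 37/3)\le\min(2a+6,\ b+7,\ 13).$$
The lemma follows, because $|\nabla^2f_0|\lesssim|x|^2+|yz|+|z|^7$.
\end{proof}

Let $G$ be the equation of $Y_0$. Its second derivatives are bounded. So, for a small constant $c$, the part of $Y_0$ within distance $c|\nabla G(a)|$ of a point $a=(w,p)$ is a graph of small slope. On $Y_0$ we have $|\nabla G|\gtrsim|w|+|f_0|^{1/2}+|\nabla f_0|$, and by the lemma this is $\gtrsim|a|^{37/3}$. Hence $\theta(Y_0)\le37/3$.

Let $n=3$, so that $|a|\asymp|p|$. We claim that $Y_0$ is uniformly bi-Lipschitz Euclidean at scale $|p|^6$ about $a$, which gives $\theta(Y_0)\le6$. This has just been shown if $|\nabla G(a)|\ge|p|^6$.

Suppose next that $p$ is within distance $c|p|^6$ of a point $p_0\in X_0$, with $c$ small. Put $\epsilon=|\nabla f_0(p_0)|$. By the lemma and the bound $|\nabla^3f_0|\lesssim|p|$, the gradient of $f_0$ varies by at most $\epsilon/10$ on the ball of radius $3c|p|^6$ about $p_0$. So $v=-f_0/\epsilon$ is a coordinate of a uniformly bi-Lipschitz chart on this ball. Above it, $Y_0$ is a piece of $\{w^2=\epsilon v\}\times\C^2$. The map $w\mapsto(1+|w|/\epsilon)w$ takes the parabola to the Euclidean plane with an absolute bi-Lipschitz constant.

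In the remaining case $0<|f_0|\lesssim|p|^{12}$ on the ball of radius $c|p|^6$ about $p$. By Cauchy's estimate, $Y_0$ consists of two graphs of bounded slope above the ball of half that radius. This proves the claim.

For the lower bounds fix $t\ne0$, and put $x=z^{9/2}u$, $y=z^{11/2}v$ with $z>0$. The equations $f_t=\partial_yf_t=0$ have the limit $uv+tv^2+1=u+2tv=0$, whose solutions are simple, with $v^2=1/t$. We get an arc $p(z)$ in $X_t$ along which
$$|\partial_xf_t|\asymp z^{25/2},\quad\partial_yf_t=0,\quad|\partial_zf_t|\lesssim z^{16},\quad|\partial_y^2f_t|\asymp z^6 .$$
The other second derivatives are $O(z^7)$ and the third derivatives are $O(z)$. Put $\rho=z^{13/2}$ if $n=3$ and $\rho=z^{25/2}$ if $n\ge4$. By Taylor's formula there are $c_1,c_2\ne0$ such that, locally uniformly in $h\in\C^3$,
\begin{align*}
z^{-19}f_t(p(z)+\rho h)&\longrightarrow c_1h_1+c_2h_2^2&&(n=3),\\
z^{-25}f_t(p(z)+\rho h)&\longrightarrow c_1h_1&&(n\ge4).
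\end{align*}

Fix a large $R$ and take $z$ small. Let $W$ be the part of $Y_t$ above the polydisk of radius $R/2$ about $h=(R,0,0)$. If $n\ge4$, then $W$ is a bundle of smooth affine quadrics over this polydisk. The central fiber retracts to a sphere $S^{n-3}$ of inner diameter $O(\sqrt R\,\rho)$. If $n=3$, then $W$ is a bundle of annuli over the $(h_1,h_3)$-bidisk, each being the double cover of the $h_2$-disk branched at two points. Here $|w|=o(\rho)$, so the core of the central annulus, which lies above the segment joining these points, has length $O(\sqrt R\,\rho)$.

In both cases an inner ball of radius $O(\sqrt R\,\rho)$ is not contractible in $W$, while $W$ contains the concentric ball of radius $R\rho/4$. As $R$ is arbitrary, $\theta(Y_t)\ge13/2$ for $n=3$ and $\theta(Y_t)\ge25/2$ for $n\ge4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} A. Belotto da Silva, L. Fantini and A. Pichon, \emph{Inner geometry of complex surfaces: a valuative approach}, Geom. Topol. \textbf{26} (2022); arXiv:1905.01677.

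\bibitem{BFN} L. Birbrair, A. Fernandes and W. D. Neumann, \emph{$\mu$-constancy does not imply constant bi-Lipschitz type}, arXiv:0809.0845.

\bibitem{BNP} L. Birbrair, W. D. Neumann and A. Pichon, \emph{The thick-thin decomposition and the bilipschitz classification of normal surface singularities}, Acta Math. \textbf{212} (2014), 199--256.

\bibitem{BS} J. Brian\c con and J.-P. Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris \textbf{280} (1975), 365--367.

\bibitem{K} L. V. Kovalev, \emph{Bi-Lipschitz embedding of projective metrics}, Conform. Geom. Dyn. \textbf{18} (2014).

\bibitem{La} H. B. Laufer, \emph{Strong simultaneous resolution for surface singularities}, in Complex Analytic Singularities, Adv. Stud. Pure Math. \textbf{8} (1987), 207--214.

\bibitem{Lu} I. Luengo, \emph{An example concerning a question of Zariski}, Bull. Soc. Math. France \textbf{113} (1985).

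\bibitem{NN} J. Nagy and A. N\'emethi, \emph{Lipschitz inner rates of normal surface singularities}, arXiv:2611.12380.

\bibitem{NP} W. D. Neumann and A. Pichon, \emph{Lipschitz geometry of complex surfaces: analytic invariants and equisingularity}, arXiv:1211.4897.

\bibitem{PP1} A. Parusi\'nski and L. P\u aunescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. \textbf{309} (2017), 254--305.

\bibitem{PP2} A. Parusi\'nski and L. P\u aunescu, \emph{Lipschitz stratification of complex hypersurfaces in codimension 2}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{R} O. Riemenschneider, \emph{Familien komplexer R\"aume mit streng pseudokonvexer spezieller Faser}, Comment. Math. Helv. \textbf{51} (1976), 547--565.

\bibitem{T} B. Teissier, \emph{R\'esolution simultan\'ee I, II}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

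\bibitem{Z} O. Zariski, \emph{On equimultiple subvarieties of algebroid hypersurfaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{72} (1975), 1425--1426.

\end{thebibliography}

\end{document}
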